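\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{t:counter}}
\newtheorem*{theoremB}{Theorem~\ref{t:leading}}
\newtheorem*{theoremC}{Theorem~\ref{t:log}}
\newtheorem*{theoremD}{Theorem~\ref{t:trans}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
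\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Poi}{\operatorname{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Darlington Synthesis in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that Darlington's embedding theorem fails in three or more
  variables: an explicit polynomial bounded by one on the polydisk is not an
  entry of any rational inner matrix. We trace the failure to Hilbert's
  nonnegative forms that are not sums of squares, prove that an attenuation of
  size $\eps$ restores the embedding at a degree of exact order $\log(1/\eps)$
  in the basic case, and construct transcendental embeddings of the smallest
  possible size for all rational contractive matrices.
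\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview}

\noindent
Darlington's theorem~\cite{Dar} is a cornerstone of network theory. It says
that every rational function bounded by one on the unit disk is an entry of a
rational matrix that is holomorphic on the disk and unitary on the circle. In
physical terms, every passive one-port is a lossless network closed by a
resistor. Multidimensional systems lead to the same question on the polydisk
$\DD^n$, with the torus $\TT^n$ in place of the circle. The answer is
affirmative for $n = 2$. To our knowledge, it has remained open for
$n \geqslant 3$. We prove that it is negative, even when the matrix may have
any size and may be singular at points of the torus.

The question is one about \emph{sums of squares with multipliers}. If $f$ is an
entry of a unitary matrix, then the other entries in its column express
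$1-|f|^2$ as a sum of squares. Artin's solution of Hilbert's 17th problem
always provides such an expression with rational functions. The difficulty is
that the denominators must not vanish in the polydisk. They may vanish on the
torus, and this freedom is sometimes essential; see Example~\ref{e:needed}.
Hence, it is not enough to find a nonnegative trigonometric polynomial that
fails to be a sum of squares.

Our main tool is an inequality that holds for all embeddings, rational or not.
It bounds the distance from a polynomial to a fixed finite-dimensional cone of
sums of squares in terms of one value of an inner function. Applied along a
radius of the polydisk, it shows that an embedding must spend a definite amount
of degree at every scale near a bad point of the torus. A rational matrix
cannot afford infinitely many scales.

\subsection*{Main results}

A polynomial in $\CC[z_1, \dotsc, z_n]$ is \emph{stable} if it has no zeros in
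the open polydisk $\DD^n$. A \emph{rational Schur function} is a quotient
$f = q/p$ of polynomials such that $p$ is stable and $|f| \leqslant 1$ on
$\DD^n$. A square matrix with entries in $H^\infty = H^\infty(\DD^n)$ is
\emph{inner} if it is unitary almost everywhere on $\TT^n$. A \emph{lossless
  embedding} of $f$ is an inner matrix whose upper left entry is $f$. We first
answer the question above.

\begin{theoremA}
  Assume that $n \geqslant 3$ and set $u_j = (2 - z_j - z_j^{-1})/4$. The
  polynomial
  \[
    f = z_1^2 z_2^2 z_3^3 \Bigl( 1 - \tfrac{1}{2} \bigl( u_1^2 u_2^{} +
    u_1^{} u_2^2 + u_3^3 - 3 u_1^{} u_2^{} u_3^{} \bigr) \Bigr)
  \]
  is bounded by one on $\DD^n$ and has no rational lossless embedding.
\end{theoremA}

To explain the failure, consider the \emph{defect} $\Delta = |p|^2 - |q|^2$,
which is a nonnegative trigonometric polynomial on $\TT^n$. When
$\Delta \neq 0$, its \emph{leading form} at a point $\zeta$ in $\TT^n$ is the
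nonzero homogeneous term of least degree in the Taylor series of
$x \mapsto \Delta(\zeta_1 e^{\ii x_1}, \dotsc, \zeta_n e^{\ii x_n})$. It is a
nonnegative real form in $n$ variables.

\begin{theoremB}
  Let $f$ be a rational Schur function with nonzero defect $\Delta$.
  \begin{enumerate}
  \item If $f$ has a rational lossless embedding, then the leading form at
    every zero of $\Delta$ is a sum of squares.
  \item If the leading form at every zero of $\Delta$ lies in the interior of
    the cone of sums of squares of its degree, then $f$ has a rational lossless
    embedding.
  \end{enumerate}
\end{theoremB}

\noindent
For positive definite leading forms of a given degree, Darlington's theorem
therefore survives precisely in the cases of Hilbert's 1888 theorem; see
Corollary~\ref{c:hilbert}. We do not give a local criterion for leading forms
on the boundary of the cone.

An arbitrarily small attenuation removes the zeros of the defect of a
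polynomial, so it makes an embedding possible. We determine the cost.

\begin{theoremC}
  Let $f$ be a polynomial bounded by one on $\DD^n$. Assume that its defect has
  exactly one zero, and that the leading form there is positive definite but
  not a sum of squares. There are positive constants $c_1$ and $c_2$ such that,
  for all sufficiently small $\eps > 0$, the least degree of a rational
  lossless embedding of $\sqrt{1-\eps}\, f$ lies between $c_1 \log(1/\eps)$ and
  $c_2 \log(1/\eps)$.
\end{theoremC}

Finally, rationality is the only thing that has to be given up.

\begin{theoremD}
  Let $S$ be a $(k \times l)$-matrix of rational functions that is holomorphic
  and contractive on $\DD^n$, and let $e$ be the generic rank of $I - S^*S$ on
  $\TT^n$. There is an inner matrix of size $k+e$ whose upper left block is
  $S$, and there is none of smaller size. In particular, every rational Schur
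  function has a lossless embedding of size at most $2$.
\end{theoremD}

\subsection*{Relationship with earlier work}

In one variable, Arov~\cite{Aro} and Douglas and Helton~\cite{DH} characterized
the functions that have a lossless embedding by means of pseudocontinuation. We
use their observation that the conjugate of an embedding becomes holomorphic
after multiplication by a scalar inner function. Koga~\cite{Kog} proposed a
synthesis in any number of variables, but its factorization step conflicts with
Hilbert's examples~\cite{Hil}; see \cite{Bos}. For two variables,
Kummert~\cite{Kum} synthesized the lossless functions and Knese~\cite{Kne}
obtained finite contractive realizations of all rational Schur functions. Such
a realization dilates to a rational lossless embedding.

For $n \geqslant 3$, the failure of von Neumann's inequality~\cite{Var} rules
out realizations of this kind in general. It does not rule out embeddings,
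because an inner matrix need not have a unitary realization. Indeed,
Theorem~\ref{t:leading} embeds every polynomial of supremum norm less than one.

On the algebraic side, strictly positive trigonometric polynomials are sums of
squares~\cite{Dri}. Scheiderer proved that all nonnegative ones are sums of
squares when $n = 2$~\cite{Sch06}, and used leading forms to show that this
fails on varieties of dimension at least three~\cite{Sch00}. Charina, Putinar,
Scheiderer, and St\"ockler~\cite{CPSS} placed the Motzkin form at a point of
$\TT^3$ to obstruct polynomial tight wavelet frames. Our example follows this
idea, and the new point is to exclude all stable denominators. Rescaling a form
to defeat a family of denominators appears in Reznick's work~\cite{Rez05}. Our
existence results rely on Scheiderer's local-global principle~\cite{Sch03},
Reznick's Positivstellensatz~\cite{Rez95}, and Rudin's construction of
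pluriharmonic functions~\cite{Rud}.

\subsection*{Structure of the paper}

Section~\ref{s:mult} translates rational embeddings into sums of squares with
stable multipliers. Section~\ref{s:obs} proves the main inequality and deduces
the counterexample. Section~\ref{s:exist} constructs rational embeddings and
Section~\ref{s:asymp} bounds their degrees. Section~\ref{s:trans} treats
transcendental embeddings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable Multipliers}
\label{s:mult}

\noindent
This section reduces the embedding problem to a problem about sums of squares
and records how the automorphisms of the polydisk act on it.

Integrals and norms on $\TT^n$ refer to the Haar probability measure, and
$\Poi[\,\cdot\,]$ is the Poisson integral. We identify $H^\infty$ with the
bounded functions on $\TT^n$ whose Fourier coefficients vanish outside $\NN^n$.
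A bar always denotes conjugation of a function on $\TT^n$. Set
$\one = (1, \dotsc, 1)$ and $z^{[m]} = (z_1 \dotsb z_n)^m$.

Let $\cP_m$ be the space of complex polynomials having degree at most $m$ in
each variable. If $g$ lies in $\cP_m$, then so does $z^{[m]} \overline{g}$. Let
$\Sigma_m$ be the cone of functions on $\TT^n$ of the form
$\|A\|^2 = \sum_j |A_j|^2$, where $A$ is a finite vector with entries in
$\cP_m$. Its real span $\cT_m$ consists of the real trigonometric polynomials
with frequencies in $[-m,m]^n$. The cone $\Sigma_m$ is closed, because the
trace of a Gram matrix in the monomial basis equals the integral of the
corresponding function.

We start with a standard form of the maximum principle.

\begin{lemma}
  \label{l:max}
  Any nonzero polynomial $g$ satisfies $\log|g| \leqslant \Poi[\log|g|]$ on
  $\DD^n$, with equality when $g$ is stable. Hence, a rational function with a
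  stable denominator that is bounded almost everywhere on $\TT^n$ belongs to
  $H^\infty$.
\end{lemma}

\begin{proof}
  The function $\log|g|$ is integrable on $\TT^n$ and subharmonic in each
  variable, which gives the inequality. Suppose that $g$ is stable. Applying
  Jensen's formula to $\lambda \mapsto g(\lambda \zeta)$ and integrating over
  $\zeta$ in $\TT^n$, we get $\log|g(0)| = \int \log|g|$. Thus, the nonnegative
  harmonic function $\Poi[\log|g|] - \log|g|$ vanishes at the origin, so it is
  zero. For a stable polynomial $r$, it follows that
  $\log|g/r| \leqslant \Poi[\log|g/r|]$, which proves the last assertion.
\end{proof}

\begin{definition}
  Let $\cC_D$ be the set of functions on $\TT^n$ of the form $F/|r|^2$, where
  $F$ lies in $\Sigma_D$ and $r$ is a stable polynomial in $\cP_D$. The
  \emph{degree} of a rational inner matrix $U$ is the least $D$ such that $rU$
  has entries in $\cP_D$ for some stable polynomial $r$ in $\cP_D$.
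\end{definition}

The degree is finite, because a rational function in lowest terms that is
holomorphic on $\DD^n$ has a stable denominator. The set $\cC_D$ is closed
under nonnegative scalars, and both the sum and the product of elements from
$\cC_D$ and $\cC_{D'}$ lie in $\cC_{D+D'}$.

\begin{proposition}
  \label{p:crit}
  Let $f = q/p$ be a rational Schur function with $p$ and $q$ in $\cP_m$. If
  $f$ has a rational lossless embedding of degree at most $D$, then its defect
  lies in $\cC_{D+m}$. Conversely, if its defect lies in $\cC_D$, then $f$ has
  a rational lossless embedding of degree at most $2(D+m)$.
\end{proposition}

\begin{proof}
  For the first claim, write the first column of the embedding as $(f, A/r)$
  and observe that $\Delta = \|pA\|^2/|r|^2$. Conversely, suppose that
  $|r|^2 \Delta = \|A\|^2$. Set $E = D+m$ and $s = pr$, and let $B$ be the
  column $(qr, A)$. The column $V = B/s$ has norm one almost everywhere on
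  $\TT^n$, and $\theta = z^{[E]} \overline{s}/s$ has modulus one. Since $VV^*$
  is the orthogonal projection onto $V$, the square matrix
  \[
    U =
    \begin{bmatrix}
      V & \theta \, (I - VV^*) \\ 0 & \theta \, V^*
    \end{bmatrix}
    = \frac{1}{s^2}
    \begin{bmatrix}
      sB & z^{[E]} \bigl( |s|^2 I - BB^* \bigr) \\ 0 & z^{[E]} s B^*
    \end{bmatrix}
  \]
  is unitary almost everywhere. The entries of $s^2 U$ lie in $\cP_{2E}$, so
  Lemma~\ref{l:max} shows that $U$ is inner. Its upper left entry is $f$.
\end{proof}

We also use the Cayley coordinates $y_j = \ii (1-z_j)/(1+z_j)$. At a point of
$\TT^n$ with $z_j = e^{\ii x_j}$, we have $y_j = \tan(x_j/2)$. Set
\[
  w = w(y) = \prod_{j=1}^n \frac{1}{1+y_j^2} = \prod_{j=1}^n \frac{|1+z_j|^2}{4}
  \, ,
\]
and let $\cH_m$ be the space of real polynomials in $y$ having degree at most
$2m$ in each variable. For $t > 0$, put $\rho = (1-t)/(1+t)$. The dilation
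$y \mapsto ty$ is the automorphism $\phi_t$ of $\DD^n$ that sends $z_j$ to
$(z_j+\rho)/(1+\rho z_j)$. It satisfies $\phi_t(0) = \rho \one$. Given $m$, set
$\omega_t = \prod_j \bigl( (1+\rho z_j)/(1+\rho) \bigr)^m$.

\begin{lemma}
  \label{l:cayley}
  Fix a nonnegative integer $m$ and a positive real number $t$.
  \begin{enumerate}
  \item The map $H \mapsto w^m H$ is an isomorphism from $\cH_m$ onto $\cT_m$,
    and $w^m H$ lies in $\Sigma_m$ if and only if $H$ is a sum of squares of
    real polynomials.
  \item For any $g$ in $\cP_m$, the function $\omega_t \, (g \circ \phi_t)$
    lies in $\cP_m$, and it is stable when $g$ is. In particular, composition
    with $\phi_t$ preserves $\cC_m$.
  \item If $F = w^m H$, then
    $|\omega_t|^2 \, (F \circ \phi_t) = w(y)^m H(ty)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map $g \mapsto \widehat{g} = g \prod_j (1 - \ii y_j)^m$ is an isomorphism
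  from $\cP_m$ onto the complex polynomials in $y$ of degree at most $m$ in
  each variable, and $|g|^2 = w^m |\widehat{g}|^2$. If an element of $\cH_m$ is
  a sum of squares, then the polynomials being squared have degree at most $m$
  in each variable. Thus, the two cones correspond, and so do their spans.
  Part~(ii) is immediate from the formula for $\phi_t$. Part~(iii) follows from
  the identity $|1+\rho z_j|^2 = (1+\rho)^2 (1+t^2y_j^2)/(1+y_j^2)$ on $\TT^n$.
\end{proof}

Since $x_j = 2y_j + O(y_j^3)$ and $w(0) = 1$, the lowest homogeneous part of
$H$ is a positive multiple of the leading form of $w^m H$ at $\one$. We do not
distinguish between the two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions from Leading Forms}
\label{s:obs}

\noindent
This section contains the main inequality and the counterexample. The
inequality involves neither the size nor the degree of the embedding, and this
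uniformity allows us to apply it at every scale.

\begin{lemma}
  \label{l:key}
  Let $F$ be an element of $\cT_m$, and let $A$ be a finite vector with entries
  in $H^\infty$ such that $\|A\|^2 = F$ almost everywhere. If $\theta$ is a
  scalar inner function such that $z^{[m]} \theta \overline{A}$ has entries in
  $H^\infty$, then
  \[
    \dist_{L^1}(F, \Sigma_m) \leqslant 2 \, \|F\|_\infty \sqrt{1 - |\theta(0)|^2}
    \, .
  \]
\end{lemma}

\begin{proof}
  Let $\Pi$ be the orthogonal projection of $L^2(\TT^n)$ onto the frequencies
  $\alpha$ such that $\alpha_j \leqslant m$ for all $j$. The vector $B = \Pi A$
  has entries in $\cP_m$, so $\|B\|^2$ lies in $\Sigma_m$. The hypothesis on
  $\theta$ says that $\Pi$ fixes $\overline{\theta} A$. Setting
  $b = \theta(0)$, we obtain
  \[
    A - B = (I - \Pi) \bigl( (1 - b \overline{\theta}) A \bigr) \, .
  \]
  Since $\int \theta = b$ and $|\theta| = 1$, we have
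  $\int |1 - b \overline{\theta}|^2 = 1 - |b|^2$. It follows that
  $\|A - B\|_2^2 \leqslant (1-|b|^2) \|F\|_\infty$. The Cauchy--Schwarz
  inequality now gives
  \[
    \int \bigl| \|A\|^2 - \|B\|^2 \bigr|
    \leqslant \|A-B\|_2 \, \bigl( \|A\|_2 + \|B\|_2 \bigr)
    \leqslant 2 \, \|F\|_\infty \sqrt{1-|b|^2} \, . \qedhere
  \]
\end{proof}

For any inner matrix $U$, there is a scalar inner function $\theta$ such that
$\theta \overline{U}$ has entries in $H^\infty$. For instance, the product
$(\det U) \overline{U}$ is the matrix of cofactors of $U$. The next proposition
keeps all such functions away from the unit circle.

\begin{proposition}
  \label{p:scales}
  Let $f = q/p$ be a rational Schur function with nonzero defect. Assume that
  the leading form of the defect at a zero $\zeta$ has degree $2k$ and is not a
  sum of squares. There are constants $c > 0$ and $0 < \tau < 1$ with the
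  following property. Suppose that $0 \leqslant \eps < 1$, that $U$ is a
  lossless embedding of $\sqrt{1-\eps} \, f$, and that $\theta$ is a scalar
  inner function such that $\theta \overline{U}$ has entries in $H^\infty$.
  Then
  \[
    1 - \Bigl| \theta \Bigl( \frac{1-t}{1+t} \, \zeta \Bigr) \Bigr|^2
    \geqslant c
    \qquad \text{whenever $0 < t \leqslant \tau$ and
      $\eps \leqslant \tau \, t^{2k}$.}
  \]
\end{proposition}

\begin{proof}
  After a rotation, we may assume that $\zeta = \one$. Choose $m$ such that $p$
  and $q$ lie in $\cP_m$. Write $\Delta = w^m H$ and $|q|^2 = w^m K$, and let
  $G$ be the lowest homogeneous part of $H$. The defect of
  $\sqrt{1-\eps} \, f$ is $\Delta_\eps = \Delta + \eps |q|^2$. By
  Lemma~\ref{l:cayley}~(iii), the function
  \[
    F_{t,\eps} = t^{-2k} \, |\omega_t|^2 \, (\Delta_\eps \circ \phi_t)
    = w^m \bigl( t^{-2k} H(ty) + \eps \, t^{-2k} K(ty) \bigr)
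  \]
  lies in $\cT_m$, and it converges to $w^m G$ as $t$ and $\eps t^{-2k}$ tend
  to zero. Lemma~\ref{l:cayley}~(i) shows that this limit is outside the closed
  cone $\Sigma_m$. Hence, there are constants $c$ and $\tau$ such that
  \[
    \dist_{L^1}(F_{t,\eps}, \Sigma_m) \geqslant 2 \sqrt{c} \,
    \|F_{t,\eps}\|_\infty > 0
  \]
  whenever $0 < t \leqslant \tau$ and $0 \leqslant \eps \leqslant \tau t^{2k}$.

  Let $a$ be the first column of $U$ without its first entry, so that
  $\|pa\|^2 = \Delta_\eps$ almost everywhere. Set
  $g = \omega_t \, (p \circ \phi_t)$ and $A = t^{-k} g \, (a \circ \phi_t)$.
  The vector $A$ has entries in $H^\infty$ and $\|A\|^2 = F_{t,\eps}$. Since
  $g$ lies in $\cP_m$, the vector
  \[
    z^{[m]} \, (\theta \circ \phi_t) \, \overline{A}
    = t^{-k} \, \bigl( z^{[m]} \overline{g} \bigr) \,
    \bigl( (\theta \overline{a}) \circ \phi_t \bigr)
  \]
  also has entries in $H^\infty$. Lemma~\ref{l:key}, applied to the inner
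  function $\theta \circ \phi_t$, gives
  $1 - |\theta(\phi_t(0))|^2 \geqslant c$.
\end{proof}

For rational embeddings, we can count the scales.

\begin{corollary}
  \label{c:lower}
  Under the hypotheses of Proposition~\ref{p:scales}, the function $f$ has no
  rational lossless embedding. For $0 < \eps < \tau^{2k+1}$, every rational
  lossless embedding of $\sqrt{1-\eps} \, f$ has degree at least
  $\frac{c}{4 \pi n k} \log \bigl( \tau^{2k+1}/\eps \bigr)$.
\end{corollary}

\begin{proof}
  Let $U$ be a rational lossless embedding of $\sqrt{1-\eps} \, f$ of degree
  $D$, and let $r$ be a stable polynomial in $\cP_D$ such that $rU$ has entries
  in $\cP_D$. By Lemma~\ref{l:max}, the function
  $\theta = z^{[D]} \overline{r}/r$ is inner and
  $\theta \overline{U} = z^{[D]} \overline{rU}/r$ has entries in $H^\infty$.

  The rational function $\lambda \mapsto \theta(\lambda \zeta)$ has degree at
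  most $nD$, has no poles in $\DD$, and has modulus one on the circle. It is
  therefore a Blaschke product with at most $nD$ factors. In the coordinate
  $y = \ii(1-\lambda)/(1+\lambda)$, the point $\lambda = (1-t)/(1+t)$ becomes
  $\ii t$. Up to a unimodular constant, each factor becomes
  $b(y) = (y-\alpha)/(y-\overline{\alpha})$ with
  $\operatorname{Im} \alpha > 0$. We have
  \[
    \int_0^\infty \bigl( 1 - |b(\ii t)|^2 \bigr) \, \frac{dt}{t}
    = \int_0^\infty \frac{4 \operatorname{Im} \alpha}{|\ii t - \overline{\alpha}|^2} \, dt
    \leqslant \int_0^\infty \frac{4 |\alpha|}{t^2 + |\alpha|^2} \, dt
    = 2 \pi \, .
  \]
  Since $1 - \prod_j s_j \leqslant \sum_j (1-s_j)$ for numbers $s_j$ in
  $[0,1]$, Proposition~\ref{p:scales} yields
  \[
    2 \pi n D
    \geqslant \int_0^\infty \Bigl( 1 - \Bigl| \theta \Bigl( \frac{1-t}{1+t} \,
    \zeta \Bigr) \Bigr|^2 \Bigr) \, \frac{dt}{t}
    \geqslant c \int_{(\eps/\tau)^{1/2k}}^{\tau} \frac{dt}{t} \, .
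  \]
  The right side is infinite when $\eps = 0$. Otherwise, it equals
  $\frac{c}{2k} \log(\tau^{2k+1}/\eps)$.
\end{proof}

Recall that the Motzkin form
$M = x_1^4 x_2^2 + x_1^2 x_2^4 + x_3^6 - 3 x_1^2 x_2^2 x_3^2$ is nonnegative
and is not a sum of squares~\cite{Mot}.

\begin{theorem}
  \label{t:counter}
  Assume that $n \geqslant 3$ and set $u_j = (2 - z_j - z_j^{-1})/4$. The
  polynomial
  \[
    f = z_1^2 z_2^2 z_3^3 \Bigl( 1 - \tfrac{1}{2} \bigl( u_1^2 u_2^{} +
    u_1^{} u_2^2 + u_3^3 - 3 u_1^{} u_2^{} u_3^{} \bigr) \Bigr)
  \]
  is bounded by one on $\DD^n$ and has no rational lossless embedding.
\end{theorem}

\begin{proof}
  On $\TT^n$, we have $u_j = \sin^2(x_j/2)$. Thus, the function
  $F = u_1^2 u_2 + u_1 u_2^2 + u_3^3 - 3u_1u_2u_3$ is the Motzkin form
  evaluated at the numbers $\sin(x_j/2)$, and $0 \leqslant F \leqslant 3$. It
  follows that $|f| = |1 - F/2| \leqslant 1$ on $\TT^n$, and hence on $\DD^n$.
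  The defect is $F - F^2/4$, whose leading form at $\one$ is $M/64$. Apply
  Corollary~\ref{c:lower}.
\end{proof}

\begin{remark}
  The polynomial $f$ has three further properties.
  \begin{enumerate}
  \item It has no lossless embedding that is continuous on the closed polydisk.
    This follows from Proposition~\ref{p:scales} with $\theta = \det U$.
  \item It is not a finite convex combination $\sum_j \lambda_j \theta_j$ of
    scalar rational inner functions. Otherwise, choose an orthogonal matrix $O$
    with first column $(\sqrt{\lambda_j})$. The matrix
    $O^{\mathsf{T}} \operatorname{diag}(\theta_j) \, O$ would be a rational
    lossless embedding.
  \item After the substitution $z_j = (1-s_j)/(1+s_j)$, the function
    $(1+f)/(1-f)$ is positive real and has rational coefficients. It is not the
    impedance of any lossless multiport with a rational scattering matrix whose
    remaining ports are closed by resistors.
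  \end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of Rational Embeddings}
\label{s:exist}

\noindent
We now show that the obstruction from the previous section is close to being
the only one. We need two known results.

Scheiderer's local-global principle~\cite[Corollary~3.17]{Sch03} concerns a
nonnegative regular function on a real affine variety whose set of real points
is compact. If the function has finitely many real zeros and is a sum of
squares in the completed local ring at each of them, then it is a sum of
squares of regular functions. Reznick's theorem~\cite{Rez95} states that, for
any positive definite form $G$, the product $|y|^{2N} G(y)$ is a sum of squares
for all sufficiently large $N$.

\begin{lemma}
  \label{l:interior}
  Let $F$ be a nonzero nonnegative trigonometric polynomial. If the leading
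  form at every zero of $F$ lies in the interior of the cone of sums of
  squares, then $F$ lies in $\Sigma_D$ for some $D$.
\end{lemma}

\begin{proof}
  The leading forms are positive definite, so $F$ has finitely many zeros.
  Consider a zero at which the leading form has degree $2e$, and let $v$ be the
  column of all monomials of degree $e$ in $x$. Being an interior point, the
  leading form equals $v^{\mathsf{T}} Q_0 v$ for a positive definite matrix
  $Q_0$. The rest of the Taylor series equals $v^{\mathsf{T}} Q_1 v$ for a
  symmetric matrix $Q_1$ of power series without constant terms. The Cholesky
  factorization of $Q_0 + Q_1$ exists over $\RR[[x]]$, so $F$ is a sum of
  squares in the completed local ring. By Scheiderer's principle,
  $F = \sum_j g_j^2$ for some real trigonometric polynomials $g_j$. Multiplying
  each $g_j$ by a suitable monomial completes the proof.
\end{proof}

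\begin{theorem}
  \label{t:leading}
  Let $f$ be a rational Schur function with nonzero defect $\Delta$.
  \begin{enumerate}
  \item If $f$ has a rational lossless embedding, then the leading form at
    every zero of $\Delta$ is a sum of squares.
  \item If the leading form at every zero of $\Delta$ lies in the interior of
    the cone of sums of squares of its degree, then $f$ has a rational lossless
    embedding.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part~(i) is contained in Corollary~\ref{c:lower}. For part~(ii), combine
  Lemma~\ref{l:interior} and Proposition~\ref{p:crit}.
\end{proof}

\begin{corollary}
  \label{c:hilbert}
  Fix positive integers $n$ and $k$. Consider the rational Schur functions on
  $\DD^n$ whose defect has a positive definite leading form of degree $2k$ at
  each of its zeros. They all have rational lossless embeddings if and only if
  $n \leqslant 2$, $k = 1$, or $(n,2k) = (3,4)$.
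\end{corollary}

\begin{proof}
  By Hilbert's theorem~\cite{Hil}, these are exactly the cases in which every
  nonnegative form is a sum of squares. In these cases, positive definite forms
  are interior points of the cone of sums of squares, so
  Theorem~\ref{t:leading}~(ii) applies. In the other cases, that cone being
  closed, there is a positive definite form $G$ of degree $2k$ outside it. The
  trigonometric polynomial
  \[
    F = G(\sin x_1, \dotsc, \sin x_n) + \Bigl( \sum_{j=1}^n (1 - \cos x_j)
    \Bigr)^{k+1}
  \]
  vanishes only at $\one$, where its leading form is $G$. Rescale $F$ so that
  $F \leqslant 1$, and choose $m$ such that $F$ lies in $\cT_m$. The polynomial
  $z^{[m]}(1-F)$ has defect $F(2-F)$, so Theorem~\ref{t:leading}~(i) shows that
  it has no rational lossless embedding.
\end{proof}

For $n \leqslant 2$, no hypothesis on the leading forms is needed. Every defect
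lies in some $\Sigma_D$, by the Fej\'er--Riesz theorem and
\cite[Corollary~3.4]{Sch06}. Together with Theorem~\ref{t:counter}, this shows
that Darlington's theorem holds for all rational Schur functions on $\DD^n$ if
and only if $n \leqslant 2$.

The next example shows that a rational embedding can exist when the defect is
not a sum of squares of polynomials.

\begin{example}
  \label{e:needed}
  Let $n = 3$ and consider the stable polynomial $r = 3 - z_1 - z_2 - z_3$. Set
  $\xi_3 = \sum_j \sin x_j$, and choose linear combinations $\xi_1$ and $\xi_2$
  of the functions $\sin x_j$ such that
  $\frac{1}{2} \sum_j \sin^2 x_j = \xi_1^2 + \xi_2^2 + \frac{1}{6} \xi_3^2$.
  Then $\operatorname{Im} r = -\xi_3$ and
  $\operatorname{Re} r = \xi_1^2 + \xi_2^2 + \sigma$, where
  $\sigma = \frac{1}{6} \xi_3^2 + \frac{1}{2} \sum_j (1-\cos x_j)^2$. Hence,
  $|r|^2 = \sum_j b_j^2$ for finitely many real trigonometric polynomials
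  $b_j$, the first three of which are $b_1 = \xi_1^2 - \xi_2^2$,
  $b_2 = 2 \xi_1 \xi_2$, and $b_3 = \xi_3$. For $\gamma > 0$, the function
  $F = M(b_1,b_2,b_3) + \gamma |r|^6$ is a positive definite form in the $b_j$.
  By Reznick's theorem, $|r|^{2N} F$ is a sum of squares for some $N$.

  Near $\one$, use $\xi_1, \xi_2, \xi_3$ as coordinates with weights $1,1,2$.
  The part of $F$ of lowest weight is
  $F_0 = M(b_1,b_2,b_3) + \gamma (b_1^2+b_2^2+b_3^2)^3$. We claim that $F_0$ is
  not a sum of squares in $\RR[\xi_1,\xi_2,\xi_3]$ when $\gamma$ is small. By
  closedness, it suffices to treat $\gamma = 0$. Set $\xi_3 = 1$ and
  $h = b_1 b_2$, and suppose that
  \[
    1 + h^2 \bigl( (\xi_1^2+\xi_2^2)^2 - 3 \bigr) = \sum_j g_j^2 \, .
  \]
  Each $g_j$ has degree at most $6$ and is bounded on the four concurrent lines
  defined by $h = 0$. Thus, $g_j = c_j + h g_j'$, where $c_j$ is a constant and
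  $\deg g_j' \leqslant 2$. It follows that
  \[
    2 \sum_j c_j g_j' = h \Bigl( (\xi_1^2+\xi_2^2)^2 - 3 - \sum_j (g_j')^2 \Bigr)
    \, .
  \]
  As $h$ has degree $4$, both sides are zero. This is impossible, because the
  second factor on the right is negative at the origin.

  Fix a small $\gamma$, rescale $F$ so that $F \leqslant 1$, and consider the
  polynomial $z^{[m]}(1-F)$ for a large $m$. Its defect $F(2-F)$ lies in no
  $\Sigma_D$, since its part of lowest weight is a positive multiple of $F_0$.
  However, $2-F$ is a sum of squares by Lemma~\ref{l:interior}, so the defect
  lies in some $\cC_D$. Proposition~\ref{p:crit} provides a rational lossless
  embedding. \qed
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic Degree Bounds}
\label{s:asymp}

\noindent
This section proves that the logarithmic lower bound in
Corollary~\ref{c:lower} is sharp. We split the defect into one piece for each
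dyadic scale, in such a way that the rescaled pieces converge and have
certificates of bounded degree.

Let $\cR$ be the ring of functions $F/|r|^2$ on $\TT^n$, where $F$ is a real
trigonometric polynomial and the polynomial $r$ has no zeros on the closed
polydisk. By Lemma~\ref{l:cayley}, this ring is preserved by composition with
each $\phi_t$. An element of $\cR$ is \emph{admissible of order $2e$} if it is
positive on $\TT^n \setminus \{\one\}$ and its leading form at $\one$ is an
interior point of the cone of sums of squares of degree $2e$. For $e = 0$, this
means that it is positive everywhere.

\begin{lemma}
  \label{l:uniform}
  Let $P$ in $\cR$ be admissible of order $2e$, and let $V$ be a
  finite-dimensional subspace of $\cR$ whose elements vanish to order at least
  $2e$ at $\one$. There is an integer $L$ such that $P + v$ lies in $\cC_L$ for
  all sufficiently small $v$ in $V$.
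\end{lemma}

\begin{proof}
  Lemma~\ref{l:interior}, applied to the numerator, shows that every admissible
  function lies in some $\cC_D$. Choose a basis $v_1, \dotsc, v_s$ of $V$. For
  small $\delta > 0$, the $2s$ functions $P \pm \delta v_i$ are admissible.
  Their convex hull is a neighbourhood of $P$ in $P+V$, and it is contained in
  a single set $\cC_L$.
\end{proof}

\begin{theorem}
  \label{t:log}
  Let $f$ be a polynomial bounded by one on $\DD^n$. Assume that its defect has
  exactly one zero, and that the leading form there is positive definite but
  not a sum of squares. There are positive constants $c_1$ and $c_2$ such that,
  for all sufficiently small $\eps > 0$, the least degree of a rational
  lossless embedding of $\sqrt{1-\eps}\, f$ lies between $c_1 \log(1/\eps)$ and
  $c_2 \log(1/\eps)$.
\end{theorem}

The proof of Corollary~\ref{c:hilbert} supplies such polynomials for every
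$n \geqslant 3$.

\begin{proof}
  The lower bound is Corollary~\ref{c:lower}. The defect of
  $\sqrt{1-\eps} \, f$ is $(1-\eps)(\Delta + \eta)$, where
  $\eta = \eps/(1-\eps)$. By Proposition~\ref{p:crit}, it suffices to show that
  $\Delta + \eta$ lies in $\cC_D$ for some $D = O(\log(1/\eta))$.

  We first fix a cutoff function. Assume that the zero is $\one$, write
  $\Delta = w^m H$, and let $G$ be the lowest homogeneous part of $H$, of
  degree $2k$. The polynomials $H_t(y) = t^{-2k} H(ty)$ vanish to order $2k$ at
  the origin and converge to $G$ in $\cH_m$ as $t \to 0$. Apply Reznick's
  theorem to $G - \gamma |y|^{2k}$ for a small $\gamma > 0$. Since
  $|y|^{2N+2k}$ has a positive definite Gram matrix, we find $N > k$ such that
  $|y|^{2N} G$ is an interior point of the cone of sums of squares. Set
  \[
    \chi = (1-w^m)^N \qquad \text{and} \qquad \psi = 1 - \chi \, .
  \]
  The function $\chi$ has leading form $m^N |y|^{2N}$, equals $1$ wherever some
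  $y_j$ is infinite, and satisfies $0 < \chi(y) < \chi(2y) < 1$ for $y$ in
  $\RR^n \setminus \{0\}$. The function $\psi$ is $w^m$ times a polynomial in
  $w$, and $w(2y)/w(y) = \prod_j 4/|3-z_j|^2$. Hence, both $H'(y) \psi(y)$ and
  $H'(y) \psi(2y)$ lie in $\cR$ for every $H'$ in $\cH_m$. For a constant
  $\beta > 0$ to be chosen and $0 < t \leqslant 1$, define
  \[
    E_t(y) = H(y) \, \psi(y/t) + \beta \, t^{2k} \, \chi(y/t)^2 \, .
  \]

  We begin with the largest scale. There are positive constants $a$ and $a'$
  such that $\Delta \geqslant a \min(1,|y|)^{2k}$ and
  $\chi \leqslant a' \min(1,|y|)^{2k}$. The second inequality implies that
  $t^{2k} \chi(y/t) \leqslant a' \min(1,|y|)^{2k}$ for all
  $0 < t \leqslant 1$. When $\beta < a/a'$, the function
  \begin{equation}
    \label{eq:large}
    w^m (H - E_t) = \chi(y/t) \bigl( \Delta - \beta \, t^{2k} w^m \chi(y/t) \bigr)
  \end{equation}
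  is therefore positive away from $\one$. As $N > k$, its leading form is a
  positive multiple of $|y|^{2N} G$, so it is admissible.

  For the intermediate scales, we have
  \[
    t^{-2k} (E_t - E_{t/2})(ty)
    = H_t(y) \bigl( \chi(2y) - \chi(y) \bigr)
    + \beta \bigl( \chi(y)^2 - 4^{-k} \chi(2y)^2 \bigr) \, .
  \]
  As $t \to 0$, this converges to $P_1 + \beta P_2$, where
  $P_1 = G(y) (\chi(2y) - \chi(y))$ and $P_2 = \chi(y)^2 - 4^{-k} \chi(2y)^2$.
  The function $P_1$ is nonnegative on $\TT^n$ and positive on
  $\RR^n \setminus \{0\}$, and its leading form is a positive multiple of
  $|y|^{2N} G$. The function $P_2$ equals $1 - 4^{-k}$ wherever some $y_j$ is
  infinite, so it is positive outside a compact subset of $\RR^n$. On that
  subset, $|P_2|$ is bounded by a multiple of $P_1$, because $P_2$ vanishes at
  the origin to order $4N > 2N+2k$. Thus, we may fix $\beta < a/a'$ such that
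  $P_1 + \beta P_2$ is admissible of order $2N+2k$. The differences
  $(H_t - G)(\chi(2y) - \chi(y))$ lie in a fixed finite-dimensional subspace of
  $\cR$ and vanish to order at least $2N+2k$. By Lemma~\ref{l:uniform} and
  Lemma~\ref{l:cayley}~(ii), there are $L$ and $0 < t_0 \leqslant 1$ such that
  $E_t - E_{t/2}$ lies in $\cC_L$ for all $0 < t \leqslant t_0$.

  For the smallest scale, the function
  $t^{-2k} E_t(ty) + 1 = H_t \psi + \beta \chi^2 + 1$ converges to
  $G \psi + \beta \chi^2 + 1$, which is positive on $\TT^n$. After increasing
  $L$ and decreasing $t_0$, the same two lemmas show that $E_t + t^{2k}$ lies
  in $\cC_L$ for all $0 < t \leqslant t_0$.

  Finally, set $t_j = 2^{-j} t_0$ and let $J$ be the least nonnegative integer
  such that $t_J^{2k} \leqslant \eta$. We have
  \[
    \Delta + \eta
    = w^m (H - E_{t_0})
    + w^m \sum_{j=0}^{J-1} (E_{t_j} - E_{t_{j+1}})
    + w^m (E_{t_J} + \eta)
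    + \eta \, (1 - w^m) \, .
  \]
  The first term is the admissible function \eqref{eq:large}, and it does not
  depend on $\eta$. Both $w^m$ and $1-w^m$ lie in $\Sigma_m$ by
  Lemma~\ref{l:cayley}~(i). We conclude that $\Delta + \eta$ lies in $\cC_D$
  with $D = LJ + O(1) = O(\log(1/\eta))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transcendental Embeddings}
\label{s:trans}

\noindent
This section embeds every rational contractive matrix into an inner matrix of
the smallest conceivable size. We first build a unitary matrix from rational
functions and their square roots, and then replace the square roots by
holomorphic functions of the same modulus.

The following lemma rests on Rudin's construction~\cite[Theorem~2.4.2]{Rud},
which we recall in the proof.

\begin{lemma}
  \label{l:root}
  Let $\Phi$ be a nonzero rational function that is nonnegative almost
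  everywhere on $\TT^n$. There is a holomorphic function $h$ on $\DD^n$ such
  that $\log|h| \leqslant \frac{1}{2} \Poi[\log \Phi]$ and $|h|^2$ has radial
  limit $\Phi$ almost everywhere.
\end{lemma}

\begin{proof}
  Write $\Phi = g_1/g_2$ for polynomials $g_1$ and $g_2$, so that
  $\Phi = |g_1|^2/|g_1g_2|$ on $\TT^n$. For a constant
  $C > \|g_1g_2\|_\infty$, the function
  $\Psi = \frac{1}{2} \log ( C/|g_1g_2| )$ is positive, lower semicontinuous,
  and integrable. Hence, it is the sum of a series of nonnegative trigonometric
  polynomials $\Psi_j$, say with $\Psi_j$ in $\cT_{m_j}$.

  Let $\mu_j$ be the Haar probability measure on the subgroup of $\TT^n$
  defined by $z^{[m_j+1]} = 1$. Its Fourier coefficients equal $1$ on the
  integer multiples of $(m_j+1) \one$ and vanish elsewhere. It follows that the
  singular measure $\sigma_j = \Psi_j \, \mu_j$ has mass $\int \Psi_j$, and
  that the Fourier coefficients of $\Psi_j - \sigma_j$ vanish outside
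  $\NN^n \cup (-\NN^n)$. Thus, $\sigma = \sum_j \sigma_j$ is a finite positive
  singular measure and $\Poi[\Psi - \sigma]$ is the real part of a holomorphic
  function $\Lambda$. This real part has radial limit $\Psi$ almost everywhere;
  see \cite[Theorem~2.3.1]{Rud}. By Lemma~\ref{l:max}, the function
  $h = C^{-1/2} g_1 e^{\Lambda}$ has the required properties.
\end{proof}

\begin{theorem}
  \label{t:trans}
  Let $S$ be a $(k \times l)$-matrix of rational functions that is holomorphic
  and contractive on $\DD^n$, and let $e$ be the generic rank of $I - S^*S$ on
  $\TT^n$. There is an inner matrix of size $k+e$ whose upper left block is
  $S$, and there is none of smaller size. In particular, every rational Schur
  function has a lossless embedding of size at most $2$.
\end{theorem}

\begin{proof}
  In any inner matrix with upper left block $S$, the block $R$ below $S$
  satisfies $R^*R = I - S^*S$, so it has at least $e$ rows. This proves the
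  lower bound.

  For the construction, equip the field $\CC(z)$ with the involution given by
  conjugation on $\TT^n$. Diagonalizing a Hermitian form over this field, we
  write $I - S^*S = R^* D R$. Here $R$ is a rational $(e \times l)$-matrix and
  $D$ is a diagonal matrix whose diagonal entries are rational and positive
  almost everywhere on $\TT^n$. The Hermitian form $I \oplus D$ on
  $\CC(z)^{k+e}$ is anisotropic, and the $l$ columns obtained by placing $S$
  above $R$ are orthonormal for it. Extending them to an orthogonal basis gives
  a rational square matrix
  \[
    X = \begin{bmatrix} S & B \\ R & C \end{bmatrix}
    \qquad \text{such that} \qquad X^* (I \oplus D) X = I \oplus D' \, ,
  \]
  where $D'$ is again diagonal and positive almost everywhere. Multiplying the
  last $e$ rows and the last $k+e-l$ columns of $X$ by a common denominator,
  and adjusting $D$ and $D'$, we may assume that $B$, $R$, and $C$ have
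  polynomial entries. The matrix
  $W = (I \oplus D)^{1/2} X \, (I \oplus D')^{-1/2}$ is unitary almost
  everywhere on $\TT^n$.

  Apply Lemma~\ref{l:root} to the diagonal entries of $D$ and of $(D')^{-1}$,
  and arrange the resulting functions into diagonal matrices $Y$ and $Y'$. The
  matrix $U = (I \oplus Y) \, X \, (I \oplus Y')$ is holomorphic on $\DD^n$ and
  has upper left block $S$. Any nonzero entry $U_{i,j}$ outside this block is a
  polynomial times one or two functions from Lemma~\ref{l:root}. Together with
  Lemma~\ref{l:max}, this gives
  $\log |U_{i,j}| \leqslant \Poi[ \log |W_{i,j}| ] \leqslant 0$, so $U$ has
  entries in $H^\infty$. Along almost every radius, $Y^*Y$ tends to $D$ and
  $(Y')^* Y'$ tends to $(D')^{-1}$. Therefore, $U^*U$ tends to the identity and
  $U$ is inner.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
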